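\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\dif}{\,\mathrm d}

\title[Non-Fredholm bifurcation of rotating vortex patches]{Selection of radii in the non-Fredholm bifurcation of doubly-connected rotating vortex patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At the angular velocity $(1-b^2)/2$, the equation of uniformly rotating vortex patches, linearized at the annulus $\{b<|z|<1\}$, has a kernel that moves the hole off centre. The linearization is not a Fredholm operator, and it has been open whether patches bifurcate there. We show that the answer depends on $b$. A formal branch exists to all orders for every $b$, but there is no true branch unless $b$ belongs to a discrete set, defined by the convergence of an explicit power series. This set is infinite, and its small elements form a sequence $b_n\sim n^{-1/2}$. From each of these annuli there emanates a unique analytic curve of patches without rotational symmetry. Their boundaries are analytic, and the outer one carries two stagnation points.

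\smallskip
\noindent{\bf Keywords:} Rotating vortex patch; Incompressible Euler equation; Non-Fredholm bifurcation; Asymptotics beyond all orders
\end{abstract}

\maketitle

\section{Introduction}

The vorticity of a planar ideal fluid satisfies
\[
\p_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\psi,\qquad \psi=\frac1{2\pi}\log|\cdot|*\omega .
\]
By Yudovich's theorem \cite{Yud}, the characteristic function $\mathbf I_D$ of a bounded domain generates a unique global solution, called a vortex patch. The patch rotates uniformly about the origin with angular velocity $\Omega$ exactly when
\begin{equation}\label{E:V}
\Psi:=\psi-\tfrac12\Omega|z|^2\quad\text{is constant on each component of }\p D .
\end{equation}

Discs, annuli and Kirchhoff's ellipses are the classical solutions. Burbea \cite{Bur} found $m$-fold symmetric branches emanating from the disc; see \cite{HMV} for a complete proof and \cite{HMW} for their global continuation. A non-radial rotating patch must have $0<\Omega<\frac12$ \cite{GPSY}. Recent constructions include patches with right-angle corners \cite{HTZ} and patches with a symmetric polygon of at least two small holes \cite{XZ}; see also \cite{BCGHM}.

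For the annulus $\A_b=\{b<|z|<1\}$, the basic result is due to de la Hoz, Hmidi, Mateu and Verdera.

\smallskip
\noindent{\bf Theorem A} \cite{HHMV}. {\it The linearization of \eqref{E:V} at $\A_b$ has a kernel in the Fourier mode $m\ge1$ exactly when $\Omega$ is one of the numbers
\[
\Omega_m^\pm=\frac{1-b^2}4\pm\frac1{2m}\sqrt{\Big(\frac{m(1-b^2)}2-1\Big)^2-b^{2m}} .
\]
If $m\ge3$ and the radicand is positive, then a curve of $m$-fold symmetric rotating patches bifurcates at each of them.}

\smallskip
The value $\Omega_1^-=0$ corresponds to translations. Two situations are not covered by this theorem.
\begin{enumerate}
\item {\bf Loss of transversality: $\Omega=\frac{1-b^2}4$.} Hmidi and Mateu \cite{HM} obtained two-fold branches for all $b$ outside a countable set. Wang, Xu and Zhou \cite{WXZ} treated three of the remaining radii, where the kernel is two-dimensional. Small loops near this angular velocity were found in \cite{HR}.
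\item {\bf Loss of the Fredholm property: $\Omega=\Omega_1^+=\frac{1-b^2}2$.} The kernel displaces the two circles by different amounts, and the transversality condition of \cite{CR} holds. However, the outer circle is at rest in the rotating frame, and the range of the linearization has infinite codimension. This case is excluded in \cite{HHMV} and is listed as open in \cite{WXZ}.
\end{enumerate}

This paper deals with the second case. After a dilation, a domain close to an annulus has the form $D=D_1\setminus\overline{D_2}$ with
\begin{equation}\label{E:param}
\Gamma_j=\p D_j=\{|z|^2=r_j^2+h_j(\arg z)\},\qquad r_1=1,\quad r_2=b,\qquad \int_0^{2\pi}h_j\dif\theta=0 .
\end{equation}
Thus $b^2=|D_2|/|D_1|$. Throughout we write
\[
\beta=b^2,\qquad \mu=1-b^2,\qquad \alpha=\beta\mu,\qquad c=\mu-2\Omega ,
\]
so that the angular velocity in question is $c=0$. The answer is governed by the system
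\begin{equation}\label{E:AB}
A=B-\mu xB',\qquad B\Big(\beta x+\frac{\mu xA}{1+A-xA'}\Big)=A+\frac{\mu xAA'}{1+A-xA'} .
\end{equation}
For $B=x+\sum_{n\ge2}B_nx^n$, the coefficient of $x^n$ expresses $(\beta^n-1+n\mu)B_n$ through the earlier coefficients, and $\beta^n-1+n\mu>0$. So there is a unique formal solution of this form,
\[
B=x-\beta x^2+\frac{\beta(4\beta-1)}{2+\beta}x^3+\cdots .
\]
Define
\[
\cB=\{b\in(0,1):\ B\text{ has a positive radius of convergence}\}.
\]

\begin{theorem}\label{T:main}
The set $\cB$ has no accumulation point in $(0,1)$, and the following hold.
\begin{enumerate}
\item[(i)] Let $b_0\in(0,1)\setminus\cB$. Every non-annular rotating patch with $|b-b_0|+|c|+\|h\|_{C^2}$ sufficiently small is $m$-fold symmetric, for an integer $m$ with $|m-1/c|<\frac14$. In particular, no continuous curve of non-annular rotating patches emanates from $\A_{b_0}$ at $\Omega=\frac{1-b_0^2}2$.
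\item[(ii)] There is $b_*>0$ such that $\cB\cap(0,b_*)$ is an infinite sequence $(b_n)_{n\ge n_0}$, and $nb_n^2\to1$.
\item[(iii)] For each $n\ge n_0$ there is a real-analytic curve of rotating patches, defined for small $|\ep|$, with
\[
h=2\ep\,(b_n^2,b_n)\cos\theta+O(\ep^2),\qquad b=b_n+O(\ep^2),\qquad \Omega=\frac{1-b_n^2}2+O(\ep^2).
\]
They have analytic boundaries and are symmetric about the real axis. For $\ep\ne0$ they have no rotational symmetry, and $\nabla\Psi$ vanishes at exactly two points of $\Gamma_1$. Up to rotation, they are the only non-annular rotating patches with $|b-b_n|+|c|+\|h\|_{C^2}$ small that are not $m$-fold symmetric as in {\rm(i)}.
\end{enumerate}
\end{theorem}

\begin{remark}
The symmetric patches in (i) do occur, since $\Omega_m^+\to\frac{1-b^2}2$ as $m\to\infty$. In (iii) the area ratio is one of the unknowns along the curve. For every $b_0\in(0,1)$ we reduce the problem to one analytic equation $\Theta(b,\ep^2)=0$. If $\cB$ has elements in $[b_*,1)$, bifurcation occurs at those which are zeros of $\Theta(\cdot,0)$ of odd order. We determine this order only for $b<b_*$.
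\end{remark}

No Taylor expansion of finite order can decide the question, because the equation has a formal power series solution in $\ep$ for every $b$. The obstruction comes from the two stagnation points, where the equation is not elliptic. We avoid them by working with functions holomorphic in a strip whose width grows like $\log(1/\ep)$. In these spaces the problem is Fredholm of index $-1$ and depends analytically on $\ep^2$. Its limit at $\ep=0$ is the nonlinear system \eqref{E:AB}.

Selection by an effect beyond all orders is familiar from the work of Kruskal and Segur \cite{KS}, from which we take the idea of a limit equation in the complex domain. A result of the same logical form as Theorem \ref{T:main} was proved by Tovbis and Pelinovsky \cite{TP} for homoclinic orbits of a fourth-order ordinary differential equation. On the physical side, Jin and Dubin \cite{JD} found by asymptotics and simulation that point vortices inside a patch can drive its boundary waves to break.

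The paper is organized as follows. Section \ref{S:set} contains the functional setting and the reduction. In Section \ref{S:main} we deduce Theorem \ref{T:main} from three propositions. They concern the limit system, its analysis for small holes, and the regularity of nearby patches, and are proved in Sections \ref{S:limit}, \ref{S:small} and \ref{S:reg}.

\section{Set-up}\label{S:set}

In this section and in Section \ref{S:reg}, $b$ lies near a fixed $b_0\in(0,1)$, on which the constants may depend.

\subsection{The functional and its regularity}
Put $R_j=(r_j^2+h_j)^{1/2}$ and $z_j=R_je^{i\theta}$. Let $F_j(c,h)$ be the function $4\Psi(z_j(\theta))$ minus its mean. Rotating patches are the zeros of $F=(F_1,F_2)$, and $F(c,h)=ch+F(0,h)$. With $\tau_tu=u(\cdot+t)$, Green's formula gives
\begin{equation}\label{E:F}
\begin{split}
\p_\theta F_j=-2\Omega h_j'+\sum_{l=1}^2\frac{(-1)^l}\pi\int_{-\pi}^\pi \ell_{jl}\big[&(R_j'\,\tau_tR_l'+R_j\,\tau_tR_l)\sin t\\
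&+(R_j'\,\tau_tR_l-R_j\,\tau_tR_l')\cos t\big]\dif t,
\end{split}
\end{equation}
where $\ell_{jl}=\log\big((R_j-\tau_tR_l)^2+4R_j\,\tau_tR_l\sin^2\frac t2\big)$. In particular,
\begin{equation}\label{E:ell}
\ell_{jj}=\log\big(4\sin^2\tfrac t2\big)+\log R_j+\log\tau_tR_j+\log(1+K_j),\qquad K_j=\frac{(R_j-\tau_tR_j)^2}{4R_j\,\tau_tR_j\sin^2\frac t2}.
\end{equation}
The derivative of $F$ is, modulo constants,
\begin{equation}\label{E:dF}
(\p_hF(c,h)w)_j=a_jw_j-\sum_{l=1}^2\frac{(-1)^l}{\pi}\int_0^{2\pi}\log|z_j(\theta)-z_l(\theta')|\,w_l(\theta')\dif\theta' .
\end{equation}
Here $a_j$ is twice the angular velocity of the particles on $\Gamma_j$ in the rotating frame:
\begin{equation}\label{E:a}
a_j=\frac2r\p_r\Psi\Big|_{z_j}=-2\Omega+\sum_{l=1}^2\frac{(-1)^l}{2\pi R_j}\int_{-\pi}^\pi\ell_{jl}\,\p_t(\tau_tR_l\sin t)\dif t .
\end{equation}

For $\rho>0$, let $\cH^s_\rho$ be the Hilbert space of series
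\[
u=u_0+\sum_{k\ge1}(u_kZ^k+u_{-k}Y^k),\qquad \|u\|_s^2=\sum_{k\in\mathbb Z}(1+k^2)^s\rho^{2|k|}|u_k|^2<\infty .
\]
Given $q\in\C$ with $|q|<\rho^2$, we multiply such series by the rule $ZY=q$. For $s=1,2$ we have $\|uv\|_s\le C\|u\|_s\|v\|_s$ with an absolute constant, by comparison with the Sobolev algebra $H^s$ on the circle. The product is holomorphic in $q$. The translations $\tau_t:(Z,Y)\mapsto(e^{it}Z,e^{-it}Y)$ are isometric automorphisms, with generator $\p_\theta$. If $q=\ep^2$ with $\ep>0$, the substitution
\[
Z=\ep e^{i\theta},\qquad Y=\ep e^{-i\theta}
\]
identifies $\cH^s_\rho$ with a space of functions holomorphic in $|\mathrm{Im}\,\theta|<\log(\rho/\ep)$. The value $q=0$ is also allowed. A series is \emph{even} if it is invariant under $Z\leftrightarrow Y$.

Let $\Lambda$ be the multiplier $|k|$, and put $G=-\Lambda F$. Since $G$ is a Hilbert transform of $\p_\theta F$, formula \eqref{E:F} defines it in these algebras.

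\begin{lemma}\label{L:an}
There is $\delta_0>0$ such that $G$ is a bounded holomorphic function of $(b,c,h,q)$, with values in $(\cH^1_\rho)^2$, for $|b-b_0|,|c|,\|h\|_2<\delta_0$ and $|q|<\rho^2$. Neither $\delta_0$ nor the bound depends on $\rho$. The map $G$ commutes with $\tau_t$ and with $Z\leftrightarrow Y$. Each multilinear term of its Taylor series in $h$ sends monomials to a multiple of their product. The factor is independent of $q$, and is real for real $b,c$.
\end{lemma}

\begin{proof}
The quotient $(u-\tau_tu)/\sin\frac t2$ is bounded in $\cH^1_\rho$ by $C\|u\|_2$. Hence $\ell_{12}$, $\ell_{21}$ and the last three terms in \eqref{E:ell} are given by power series that converge in $\cH^1_\rho$, uniformly in $t,\rho,q$. The same holds for the bracket in \eqref{E:F}, and $\log(4\sin^2\frac t2)$ is integrable. The statement on monomials holds because \eqref{E:F} is built from products, $\p_\theta$ and $\tau_t$. The symmetry and reality of the factors can be read off from the case $q>0$.
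\end{proof}

\subsection{Linearization on the annulus}
By \eqref{E:dF}, $\p_hF(c,0)=c-\Lambda^{-1}M$, where $M=\p_hG(0,0)$ acts on the modes $\pm k$ by
\begin{equation}\label{E:M}
M_k=\begin{pmatrix}1&-b^k\\ b^k&\mu k-1\end{pmatrix},\qquad \det M_k=\mu k-1+b^{2k}.
\end{equation}
The determinant is positive for $k\ge2$. The kernel of $M_1$ is spanned by $(b^2,b)$ and its range by $(1,b)$, and these two vectors are independent. Put
\[
h^{(1)}=(b^2,b)(Z+Y).
\]
To first order in $\ep$, this moves the centre of $\Gamma_1$ to $b^2\ep$ and that of $\Gamma_2$ to $\ep$. The exterior stream function is then $\frac\mu2\log|z|+O(\ep^2)$. So for $h=h^{(1)}$,
\begin{equation}\label{E:a1}
a_1=\mu R_1^{-2}-2\Omega+O(\ep^2)=c-\alpha(Z+Y)+O(\ep^2).
\end{equation}

\begin{lemma}\label{L:formal}
The equation $G=0$ has a unique even formal solution $h=\sum_{n\ge1}h^{(n)}$, $c=\sum_{n\ge1}c_nq^n$ with the following properties: $h^{(n)}$ is homogeneous of degree $n$ in $(Z,Y)$ and has no mode $0$, and $h^{(n)}_2$ has no modes $\pm1$ for $n\ge2$. The truncations $h^{[N]}=\sum_{n\le N}h^{(n)}$ and $c^{[N]}=\sum_{2n<N}c_nq^n$ satisfy, for small $\rho$,
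\begin{equation}\label{E:res}
\|G(c^{[N]},h^{[N]})\|_1\le C_N\rho^{N+1}.
\end{equation}
\end{lemma}

\begin{proof}
In degree $n$ the equation prescribes $Mh^{(n)}$ if $n$ is even, and $Mh^{(n)}-c_{(n-1)/2}\,q^{(n-1)/2}h^{(1)}$ if $n$ is odd. The modes $\pm1$ occur only for odd $n$. Unique solvability follows from the properties of $M_k$.

Now multiply each term of degree $n$ in $(c^{[N]},h^{[N]})$ by $s^n$. Then $G$ becomes a bounded holomorphic function of $s$ for $|s|<1/(C\rho)$, which vanishes to order $N+1$ at $0$. The Schwarz lemma gives \eqref{E:res}.
\end{proof}

\subsection{Lyapunov--Schmidt reduction}
Let $X_\rho$ consist of those $w\in(\cH^2_\rho)^2$ that have no mode $0$ and whose second component has no modes $\pm1$. On $\C\times X_\rho$, with the norm $|\nu|+\|w\|_2$, define
\[
\cG(\nu,w)=G\big(c^{[4]}+\nu/\rho,\ h^{[4]}+w\big).
\]
We call $(c^{[4]}+\nu/\rho,h^{[4]}+w)$ a \emph{$\rho$-solution} for the parameters $(b,q)$ if $\cG(\nu,w)=0$ and $|\nu|+\|w\|_2\le\rho^3$. On this ball, Lemmas \ref{L:an} and \ref{L:formal} give
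\begin{equation}\label{E:GL}
\|\cG(0)\|_1\le C\rho^5,\qquad \|\cG'-L\|\le C\rho^2,
\end{equation}
where
\[
L(\nu,w)=Mw+\p_h^2G(0,0)[h^{(1)},w]-\nu\rho^{-1}\Lambda h^{[4]} .
\]
Fix $\vartheta\in(0,1)$. In the rest of this section the constants may depend on $\vartheta$, and $\rho_0$ is sufficiently small.

\begin{lemma}\label{L:lin}
For real $b$, $\rho\le\rho_0$ and $|q|\le\vartheta\rho^2$,
\[
|\nu|+\|w\|_2\le C\rho^{-3/2}\|L(\nu,w)\|_1 .
\]
For $q=0$, the restriction of $L$ to even series has a range of codimension one among the even series without mode $0$.
\end{lemma}

\begin{proof}
Let $f=L(\nu,w)$. The first variations of the kernels in \eqref{E:dF} in the direction $h^{(1)}$ are smooth. Their contribution to $L$ therefore multiplies each mode by $Z$ or $Y$ and by a bounded factor. Together with \eqref{E:a1}, this gives
\begin{equation}\label{E:L}
f=Mw-\nu\rho^{-1}h^{(1)}+\big(\alpha\Lambda((Z+Y)w_1),\,0\big)+O\big(\rho(|\nu|+\|w_1\|_1+\|w_2\|_2)\big)
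\end{equation}
in the norm $\|\cdot\|_1$. The third term is $O(\rho\|w_1\|_1)$ in the norm $\|\cdot\|_0$. We solve for $\nu$ in the mode $1$, and for $w_2$ in the modes $|k|\ge2$. The lower left entry of $M_k^{-1}$ is $O(b^k)$, so for small $\rho$
\[
|\nu|+\|w_2\|_2\le C(\|f\|_1+\rho\|w_1\|_1).
\]
The first component of \eqref{E:L} then yields
\begin{equation}\label{E:T}
\|w_1+\alpha\Lambda((Z+Y)w_1)\|_1\le C(\|f\|_1+\rho\|w_1\|_1).
\end{equation}

The operator on the left acts separately, and in the same way, on positive and negative modes. In the variables $v_k=k\rho^kw_{1,k}$, $k\ge1$, it equals
\[
T=I+\alpha\rho(J+\eta J^*),\qquad (Jv)_k=kv_{k-1},\quad v_0=0,\quad \eta=q/\rho^2,
\]
up to an operator of norm $O(\rho)$ on $\ell^2$. We use the commutator identity behind H\"ormander's subelliptic estimates \cite{Hor}:
\[
\|Tv\|^2-\|T^*v\|^2=\alpha^2\rho^2(1-|\eta|^2)\big(\|Jv\|^2-\|J^*v\|^2\big)\ge2\alpha^2\rho^2(1-\vartheta^2)\sum k|v_k|^2 .
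\]
Since $\|v\|^2\le|\langle Tv,v\rangle|+C\rho\sum k|v_k|^2$, we obtain $\|v\|\le C\rho^{-1/2}\|Tv\|$. Also $\alpha\rho(1-\vartheta)\|Jv\|\le\|Tv\|+\|v\|$. Thus \eqref{E:T} implies
\[
\|w_1\|_1+\rho\|w_1\|_2\le C\rho^{-1/2}(\|f\|_1+\rho\|w_1\|_1),
\]
and the last term can be absorbed. This proves the estimate.

For $q=0$ and even series, $L$ is a compact perturbation of a diagonal operator. Its first entry is the weighted shift $w_1\mapsto\alpha\Lambda((Z+Y)w_1)$, of index $-1$. Its second entry is a perturbation of norm $O(\rho)$ of the isomorphism $(\nu,w_2)\mapsto\nu\rho^{-1}(Z+Y)+\mu\Lambda w_2$. So $L$ has index $-1$, and it is injective.
\end{proof}

\begin{lemma}\label{L:cont}
Let $b$ be real, $\rho\le\rho_0$ and $|q|\le\vartheta\rho^2$. There is at most one $\rho$-solution. It is even, and it is also a $\rho_0$-solution.
\end{lemma}

\begin{proof}
By \eqref{E:GL} and Lemma \ref{L:lin}, $\|\xi-\xi'\|\le C\rho^{-3/2}\|\cG(\xi)-\cG(\xi')\|_1$ on the ball of radius $\rho^3$. This gives uniqueness, and hence evenness. It also shows that a $\rho$-solution $(c,h)$ satisfies the better bound
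\begin{equation}\label{E:better}
\rho|c-c^{[4]}|+\|h-h^{[4]}\|_2\le C\rho^{7/2}<\rho^3 .
\end{equation}
We now increase $\rho$. The property of being a $\rho$-solution passes to increasing limits. By \eqref{E:better}, it therefore suffices to show that a $\rho$-solution belongs to $(\cH^2_{\rho'})^2$ for some $\rho'>\rho$.

For this we use the parameter trick of \cite{Ang}. The restriction of $\p_hG(c,h)$ to $X_\rho$ is bounded below, so it has a bounded left inverse $\Xi$. For small complex $t$, the equation
\[
\Xi\, G\big(c,\ h+\tau_th^{(1)}-h^{(1)}+w\big)=0
\]
has a unique small solution $w\in X_\rho$, which is holomorphic in $t$. For small real $t$, the translate $\tau_th$ provides such a solution. Hence $t\mapsto\tau_th\in(\cH^2_\rho)^2$ extends holomorphically to a neighbourhood of $0$. Its coefficients are those of $h$ multiplied by $e^{ikt}$. Imaginary values of $t$ of both signs give the claim.
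\end{proof}

\begin{proposition}\label{P:LS}
There are holomorphic functions $\Theta(b,q)$, $c(b,q)$ and $h(b,q)\in(\cH^2_{\rho_0})^2$ near $(b_0,0)$, real for real arguments, with the following property. For real $(b,q)$, a $\rho_0$-solution exists if and only if $\Theta(b,q)=0$, and it is then $(c(b,q),h(b,q))$.
\end{proposition}

\begin{proof}
Take $\rho=\rho_0$ and work with even series. For the operator $L$ at $(b_0,0)$, let $e$ be a real unit vector orthogonal to its range, and let $L^\dagger$ be the left inverse with $L^\dagger e=0$. By \eqref{E:GL} and Lemma \ref{L:lin}, the map $\xi\mapsto\xi-L^\dagger\cG(\xi)$ is a contraction of the ball of radius $\rho_0^3$ for $(b,q)$ near $(b_0,0)$. Its fixed point $\xi(b,q)$ defines $c(b,q)$ and $h(b,q)$. Put $\Theta=\langle\cG(\xi(b,q)),e\rangle$ and apply Lemma \ref{L:cont}.
\end{proof}

\section{Heuristic discussion and proof of the main result}\label{S:main}

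\subsection{Heuristic discussion}
This subsection is not used in the proofs. By \eqref{E:a1}, a displaced hole creates the angular velocity $-\alpha\ep\cos\theta$ along $\Gamma_1$. It vanishes at two points, and smoothness there imposes one extra real condition on an even solution. In Fourier variables, \eqref{E:T} suggests $h_{1,k}\approx-\alpha k\,h_{1,k-1}$ at $q=0$. So the coefficients should grow like $k!$, unless a certain Stokes constant vanishes.

For a small hole, \eqref{E:AB} is close to a Riccati equation with one turning point. The Stokes constant is then the difference of two conjugate contributions with phases close to $\pm\pi/b^2$. They cancel once each time $b^{-2}$ increases by about one.

\subsection{Proof of Theorem \ref{T:main}}
We need three propositions. The first identifies the zeros of $\Theta(\cdot,0)$.

\begin{proposition}\label{P:limit}
For real $b$ near $b_0$, $\Theta(b,0)=0$ if and only if $b\in\cB$. If $\Theta(b_0,0)=\p_b\Theta(b_0,0)=0$, then the series $\p_bB$ has a positive radius of convergence at $b_0$.
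\end{proposition}

\begin{proposition}\label{P:small}
Assertion {\rm(ii)} of Theorem \ref{T:main} holds, and $\p_bB$ has radius of convergence zero at every $b_n$.
\end{proposition}

The third shows that no solutions are lost by working in the spaces $\cH^2_\rho$.

\begin{proposition}\label{P:reg}
For each $b_0\in(0,1)$ there is $\sigma>0$ such that every non-annular rotating patch with $|b-b_0|+|c|+\|h\|_{C^2}$ sufficiently small satisfies one of the following.
\begin{enumerate}
\item[(a)] It is $m$-fold symmetric for an integer $m$ with $|m-1/c|<\frac14$.
\item[(b)] After a rotation it is a $\rho$-solution with $q=\ep^2$ and $\rho=e^\sigma\ep$, where $0<\ep\le C\|h\|_{L^\infty}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}]
Assertion (ii) is part of Proposition \ref{P:small}. By Proposition \ref{P:limit}, $\cB$ is locally the zero set of a real-analytic function. So the set of its accumulation points is both open and closed in $(0,1)$. By (ii) it is not all of $(0,1)$, and hence it is empty.

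Given $b_0$, take $\vartheta=e^{-2\sigma}$ in Section \ref{S:set}. By Lemma \ref{L:cont}, a patch as in Proposition \ref{P:reg}(b) is a $\rho_0$-solution. Thus $\Theta(b,\ep^2)=0$, and the patch is given by $(c(b,\ep^2),h(b,\ep^2))$.

If $b_0\notin\cB$, then $\Theta(b_0,0)\ne0$, and only (a) can occur. Along a continuous curve of such patches, $1/c$ stays within $\frac14$ of one fixed integer, so $c$ cannot tend to $0$. This proves (i).

If $b_0=b_n$, then $\Theta(b_n,0)=0$ and $\p_b\Theta(b_n,0)\ne0$, by Propositions \ref{P:limit} and \ref{P:small}. So the zero set of $\Theta$ is locally an analytic graph $b=b(q)$. We substitute $q=\ep^2$, $Z=\ep e^{i\theta}$ and $Y=\ep e^{-i\theta}$ in $(c(b(q),q),h(b(q),q))$. This gives real, even solutions of $F=0$, analytic in $(\ep,\theta)$. At $q=0$ we have $c=0$, and the modes $\pm1$ of $h$ are $h^{(1)}$ (see Section \ref{S:limit}). This yields the expansions in (iii).

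A rotational symmetry would have to fix the centre of vorticity, which is the origin. For $\ep\neq0$ it is excluded by the first mode of $h_2$. By \eqref{E:a1}, $a_1=-2\alpha\ep\cos\theta+O(\ep^2)$ in $C^1$, so $a_1$ has exactly two zeros. They are the zeros of $\nabla\Psi$ on $\Gamma_1$. Uniqueness follows from the second paragraph.
\end{proof}

\section{The limit system}\label{S:limit}

Let $H(Z)=\sum_nh^{(n)}|_{Y=0}$. Define formal Laurent series $S_j(x)=r_j^2/x+\cdots$ by
\begin{equation}\label{E:S}
s=S_j(x),\qquad x=Z\,(r_j^2+H_j(Z))^{1/2},\qquad s=Z^{-1}(r_j^2+H_j(Z))^{1/2}.
\end{equation}
Since $H_2=bZ+\cdots$, we have $S_2=\beta/x+1+O(x)$. Let $X_2(s)=\beta/s+\cdots$ be the inverse of $S_2$.

\begin{lemma}\label{L:limit}
The series $S_1,S_2$ satisfy
\begin{equation}\label{E:lim}
\mu\Big(\frac1x-S_1\Big)+\big(\beta x-X_2(S_1)\big)S_1'=0,\qquad S_1=\frac\mu x+\beta S_2-\mu xS_2' .
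\end{equation}
Equivalently, $A=xS_1-1$ and $B=xS_2-\beta$ solve \eqref{E:AB}.
\end{lemma}

\begin{proof}
Let $\cC(z)=4\p_z\psi$ be the Cauchy transform of $D$. Along $\Gamma_j$,
\begin{equation}\label{E:form}
\mathrm dF_j=(\cC-2\Omega\bar z)\dif z+(\overline{\cC}-2\Omega z)\dif\bar z .
\end{equation}
The Cauchy transform of $D_l$ equals $g_l(z)$ outside $\Gamma_l$ and $\bar z-f_l(z)$ inside, where $g_l$ and $f_l$ are Cauchy integrals of $\bar\zeta$ over $\Gamma_l$. Their expansions are
\[
g_l(z)=\sum_{n\ge0}m_{l,n}z^{-n-1},\qquad f_l(z)=\sum_{n\ge0}m_{l,-n-1}z^n,\qquad m_{l,n}=\frac1{2\pi i}\oint_{\Gamma_l}\bar\zeta\,\zeta^n\dif\zeta .
\]
Write $f^*(s)=\overline{f(\bar s)}$. On $\Gamma_l$ we have
\begin{equation}\label{E:jump}
\bar z=f_l(z)+g_l(z),\qquad z=f_l^*(\bar z)+g_l^*(\bar z).
\end{equation}

Apply this to the patch $(c^{[N]},h^{[N]})$ with $q=\ep^2>0$. The moment $m_{l,n}$ is the mean of $e^{in\theta}R_l^{n+1}(R_l-iR_l')$, and $R_l$ is holomorphic in $(Z,Y)$ near $0$. Shifting the contour shows that $|m_{l,n}|\le C(C\ep)^{|n|}$, and that $\ep^{-|n|}m_{l,n}$ converges as $\ep\to0$. Hence \eqref{E:form} and \eqref{E:jump} continue analytically in $\theta$ to the region $\ep\le|Z|\le\rho_1$, with $\rho_1$ independent of $\ep$. Here $\bar z$ is to be read as $R_je^{-i\theta}$.

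Put $z=x/\ep$ and $\bar z=\ep s$, fix $Z$, and let $\ep\to0$. Then $Y\to0$ and $2\Omega\to\mu$, and $(x,s)$ tends to the point \eqref{E:S} for the truncated series. The bounds on the moments give
\[
\ep^{-1}g_l(z)\to r_l^2/x,\qquad \ep f_l^*(\bar z)\to0 .
\]
The functions $\ep^{-1}f_1(x/\ep)$ and $\ep g_2^*(\ep s)$ also converge. By \eqref{E:jump}, their limits are $S_1(x)-1/x$ and $X_2(s)$.

On $\Gamma_1$ we use $\cC=g_1-g_2$ and $\overline\cC=z-f_1^*-g_2^*$. On $\Gamma_2$ we use $\cC=\bar z-f_1-g_2$ and $\overline\cC=f_2^*-f_1^*$. The two forms \eqref{E:form} then tend to
\[
\mu(x^{-1}-s)\dif x+(\beta x-X_2(s))\dif s\qquad\text{and}\qquad(\beta s-S_1(x)+\mu x^{-1})\dif x-\mu x\dif s .
\]
By \eqref{E:res} with $\rho=2|Z|$, these limits are $O(Z^N)\dif Z$. Since $N$ is arbitrary, \eqref{E:lim} follows.

The second equation in \eqref{E:lim} is $A=B-\mu xB'$. The first says that $W=X_2(S_1)$ equals $\beta x+\mu xA/(1+A-xA')$. The relation $S_2(W)=S_1(x)$ is then the second equation in \eqref{E:AB}.
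\end{proof}

\begin{proof}[Proof of Proposition \ref{P:limit}]
For $q=0$, the mode $k\ge1$ of $G$ involves only the modes $1,\dots,k$ of $h$. The equation in the mode $1$ is linear, with matrix $M_1-c$, and $M_1$ has the simple eigenvalues $0$ and $\mu$. So a $\rho_0$-solution has $c=0$, and by induction on $k$ it equals $H(Z)+H(Y)$. Conversely, if $H$ converges, then $H(Z)+H(Y)$ with $c=0$ is a $\rho$-solution for small $\rho$. By Lemma \ref{L:cont} it is a $\rho_0$-solution. By \eqref{E:S} and Lemma \ref{L:limit}, $H$ converges if and only if $B$ does. This proves the first assertion.

If $\Theta(b,0)=O((b-b_0)^2)$, then $(c(b,0),h(b,0))$ solves $G=0$ up to $O((b-b_0)^2)$. The same induction shows that each positive mode of $h(b,0)$ agrees with that of $H$ to this order. So $\p_bH$ converges at $b_0$, and by \eqref{E:S} so does $\p_bB$.
\end{proof}

\section{Admissible radii for small holes}\label{S:small}

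We prove Proposition \ref{P:small}. We allow $\beta$ to be complex, in the sector
\[
\Sigma=\{0<|\beta|<\beta_*,\ |\arg\beta|<5^\circ\}
\]
with $\beta_*$ small. The constants in this section do not depend on $\beta$.

\subsection{Reduction to a differential equation}
Put $t=1/x$ and write
\[
S_1=t+\beta v,\qquad S_2=\frac\beta x+1+\beta\varphi(x),\qquad v=\sum_{n\ge0}v_nx^n,\qquad \varphi=\sum_{n\ge1}\varphi_nx^n .
\]
The second equation in \eqref{E:lim} becomes
\begin{equation}\label{E:phi}
v_0=1,\qquad \varphi_n=\frac{v_n}{\beta-n\mu}\quad(n\ge1).
\end{equation}
Next, $X_2(s)=\beta/(s-1-\kappa)$, where $\kappa=\kappa(s)$ solves
\begin{equation}\label{E:kappa}
\kappa=\beta\varphi\Big(\frac\beta{s-1-\kappa}\Big).
\end{equation}
With a dot for $\mathrm d/\mathrm dt$, the first equation in \eqref{E:lim} becomes
\[
1+\beta\dot v=\mu v\Big(\frac1{1+\kappa-\beta v}-\frac1t\Big),\qquad \kappa=\kappa(t+\beta v).
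\]
We write it as
\begin{equation}\label{E:ode}
\beta\dot v=pv-1+E(t,v),\qquad p=1-\frac1t,\qquad E=-\beta pv+\mu v\,\frac{\beta v-\kappa}{1+\kappa-\beta v}.
\end{equation}

Let $R\ge1$. For the moment, let $\varphi$ be any holomorphic function on $|x|<1/(10R)$ with $\varphi(0)=0$ and $|\varphi|\le1$. For $|s-1|\ge40R|\beta|$, equation \eqref{E:kappa} has a unique solution with $|\kappa|\le|\beta|$, by contraction. By the Schwarz lemma,
\begin{equation}\label{E:kb}
|\kappa(s)|\le CR|\beta|^2/|s-1| .
\end{equation}
Let $U_\pm$ be the set of those $t$ for which the ray $t+e^{\pm i\pi/4}[0,\infty)$ lies in $\{|t|>3R\}$. It contains $\{|t|\ge5R,\ \pm\mathrm{Im}\,t\ge0\}$.

\begin{lemma}\label{L:sect}
Equation \eqref{E:ode} has solutions $v_\pm=1/p+O(\beta)$ on $U_\pm$, uniformly in $R$ and $\varphi$. They are holomorphic in $(t,\beta,\varphi)$. Any solution with $|v-1/p|\le1$ for large positive $t$ coincides there with both $v_+$ and $v_-$.
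\end{lemma}

\begin{proof}
The function $y=v-1/p$ must solve $\beta\dot y=py+\widetilde E(t,y)$. Here $\widetilde E$ and $\p_y\widetilde E$ are $O(\beta)$ for $|t|>3R$ and $|y|\le1$. In this region $|\arg p|<20^\circ$, so $\mathrm{Re}(pe^{\pm i\pi/4}/\beta)\ge1/(C|\beta|)$. Therefore
\[
y\mapsto-\frac1\beta\int_t^{t+e^{\pm i\pi/4}\infty}\exp\Big(-\frac1\beta\int_t^{t'}p\Big)\widetilde E(t',y(t'))\dif t'
\]
is a contraction of the unit ball of $H^\infty(U_\pm)$, with values $O(\beta)$. The difference of two solutions satisfies $\beta\dot u=(p+O(\beta))u$. It is unbounded as $t\to+\infty$ unless it vanishes.
\end{proof}

Take $R=1$. Define $v$ on the circle $|t|=5$ by $v_+$ on the upper half and by $v_-$ on the lower half. Its Laurent coefficients in $x=1/t$ are $v_n=1+O(5^n\beta)$ for $n\ge1$. Let $\mathcal T\varphi=\sum_{n\ge1}v_nx^n/(\beta-n\mu)$. Then $\mathcal T$ is holomorphic in $(\beta,\varphi)$, and
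\[
\mathcal T\varphi=\log(1-x)+O(\beta)\qquad\text{on }|x|<\tfrac1{10}.
\]
So $\mathcal T$ maps the ball $\{|\varphi|\le1\}$ into $\{|\varphi|\le\frac12\}$. By Cauchy's estimates it is a contraction on the smaller ball. Let $\varphi_\beta$ be its fixed point. With $\varphi=\varphi_\beta$, put
\[
\Delta(\beta)=v_+(-5)-v_-(-5).
\]
This function is holomorphic in $\Sigma$.

\begin{lemma}\label{L:Delta}
For real $\beta=b^2\in\Sigma$, we have $b\in\cB$ if and only if $\Delta(\beta)=0$. If moreover $\p_bB$ converges at this point, then $\Delta'(\beta)=0$.
\end{lemma}

\begin{proof}
If $\Delta=0$, then $v_+$ and $v_-$ agree along both real half-lines in $|t|\ge5$. They define a bounded holomorphic function $v$ there, and \eqref{E:ode} gives $v(\infty)=1$. Thus $(v,\varphi_\beta)$ is a convergent solution of \eqref{E:phi}--\eqref{E:ode}. Since the formal solution is unique, $b\in\cB$.

Conversely, suppose that the formal solution $(v,\varphi)$ converges. Then Lemma \ref{L:sect} applies to $\varphi$ for some large $R$, and $v=v_\pm$ near infinity. Hence $v$ extends to $|t|\ge5R$, with $v=1/p+O(\beta)$. By \eqref{E:phi}, $|\varphi|\le1$ on $|x|<1/(7R)$. So we may replace $R$ by $\max(1,7R/10)$. After finitely many steps $R=1$. Then $\varphi=\varphi_\beta$ and $\Delta=0$.

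Suppose in addition that the formal derivatives $(v^1,\varphi^1)=\p_\beta(v,\varphi)$ converge at this point, which we call $\beta_0$. Then $v^1$ solves a linear differential equation that is regular for $5\le|t|<\infty$. Its source involves $\varphi^1$ only at the point $X_2(S_1(x))$, whose modulus is at most $|x|/2$. So if $\varphi^1$ converges in $|x|<r$, then $v^1$ converges in $|x|<\min(2r,\frac15)$, and by \eqref{E:phi} so does $\varphi^1$. By iteration, $\varphi^1$ extends to $|x|<\frac15$ and $v^1$ to $|x|\le\frac15$.

Now form $v_\pm$ with $\widetilde\varphi_\beta=\varphi+(\beta-\beta_0)\varphi^1$. Their $\beta$-derivatives at $\beta_0$ solve the same linear equation as $v^1$ and are bounded as $t\to+\infty$. So both equal $v^1$. It follows that $v_+(-5)-v_-(-5)$ and $\mathcal T\widetilde\varphi_\beta-\widetilde\varphi_\beta$ are $O((\beta-\beta_0)^2)$. The same is then true of $\varphi_\beta-\widetilde\varphi_\beta$ and of $\Delta$.
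\end{proof}

\subsection{The turning point}
From now on $R=1$ and $\varphi=\varphi_\beta$. Let $K$ be a large constant, and take $\beta_*$ small in terms of $K$. In the region
\[
0<|t|\le6,\qquad |t-1|\ge K|\beta|^{1/2},\qquad |pv-1|\le\tfrac12
\]
we have $|v|\le C/|t-1|$ and $|t+\beta v-1|\ge|t-1|/2$. By \eqref{E:ode} and \eqref{E:kb}, the function $y=pv-1$ satisfies there
\begin{equation}\label{E:y}
\beta\dot y=p\,\big(y+O(|\beta|/|t-1|^2)\big)=p\,\big(y+O(K^{-2})\big).
\end{equation}
Call a path $\gamma$ \emph{descending} if $|\arg(-p(\gamma)\gamma')|\le80^\circ$. By \eqref{E:y}, $|y|$ decreases along such a path whenever $|y|=\frac12$. So a solution with $|pv-1|\le\frac12$ continues, with the same bound, along any descending path in this range of $t$. We use this fact twice, enlarging $K$ by a fixed factor.

First, each point $t$ of the triangle with vertices $1,5,5i$ can be reached from $5$ by moving left along the real axis and then in the direction $e^{3\pi i/4}$. These paths depend continuously on $t$ and stay at distance at least $|t-1|/C$ from $1$. They are descending, since $0\le\arg p\le102^\circ$ in the triangle. So $v_+$ extends to the part of the triangle where $|t-1|\ge K|\beta|^{1/2}$, with $|pv_+-1|\le\frac12$. The side $[5,5i]$ and the segment $[5i,-5]$ lie in $U_+$. The same holds for $v_-$ in the lower half-plane.

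Second, near $t=0$ the equation reads
\[
\beta t\dot v=-\mu v+t\Big(\frac{\mu v}{1+\kappa-\beta v}-1\Big).
\]
Since $-\mu/\beta$ is not a positive integer, the Briot--Bouquet theorem \cite{Hil} gives a unique solution $v_*=-t+O(t^2)$ holomorphic at $0$. It depends holomorphically on $\beta$, and $pv_*\to1$ as $t\to0$. Consider the quadrilateral with vertices $1,5i,-5,-5i$. In it the rays from $0$ are descending, because $-pt=1-t$ and $|\arg(1-t)|<79^\circ$. The segment $[0,t]$ stays at distance at least $|t-1|/C$ from $1$. So $v_*$ extends to a \emph{single-valued} solution on the part of the quadrilateral where $|t-1|\ge K|\beta|^{1/2}$, with $|pv_*-1|\le\frac12$.

Let $t_\pm$ be the point of $[1,\pm5i]$ at distance $2K|\beta|^{1/2}$ from $1$. Put $u_\pm=v_\pm-v_*$ on the polygonal path from $t_\pm$ through $\pm5i$ to $-5$.

\begin{lemma}\label{L:turn}
We have $C^{-1}\le|\beta|^{1/2}|u_\pm(t_\pm)|\le C$.
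\end{lemma}

\begin{proof}
The upper bound is clear. Suppose that the lower bound fails for $u_+$ along a sequence $\beta\to0$; the case of $u_-$ is the same. Put $t=1+\beta^{1/2}\zeta$ and $v=\beta^{-1/2}\mathsf v$. Along a subsequence, the rescaled $v_+$ and $v_*$ converge locally uniformly to solutions of
\[
\mathsf v'=\zeta\mathsf v-1+\mathsf v^2,\qquad |\zeta\mathsf v-1|\le\tfrac12 .
\]
The limits are defined on two sectors, cut off at $|\zeta|=K$. These sectors have a common side, and the limits agree at a point of it.

The function $\mathsf w=1/(\zeta+\mathsf v)$ tends to $0$ at infinity and solves $\mathsf w'=\zeta\mathsf w-1$. Hence
\[
\mathsf w=e^{\zeta^2/2}\Big(C_0-\int_0^\zeta e^{-s^2/2}\dif s\Big)
\]
with the same $C_0$ in both sectors. The first sector contains a ray within $3^\circ$ of the positive axis, which forces $C_0=\sqrt{\pi/2}$. The second contains the opposite ray, which forces $C_0=-\sqrt{\pi/2}$. This is a contradiction.
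\end{proof}

\begin{proof}[Proof of Proposition \ref{P:small}]
On the two paths, $|\p_vE|\le C|\beta|/|t-1|$ in the convex set $|pv-1|\le\frac12$. So
\[
\beta\dot u_\pm=\big(p+O(|\beta|/|t-1|)\big)u_\pm,\qquad \int_{t_\pm}^{-5}p\dif t=-6-\log5\mp i\pi+O(\beta).
\]
By Lemma \ref{L:turn}, the holomorphic functions $\beta\mapsto u_\pm(-5)$ have no zeros in $\Sigma$, and
\[
\frac{u_+(-5)}{u_-(-5)}=\exp\Big(-2\pi i\big(\beta^{-1}+\chi(\beta)\big)\Big),\qquad |\mathrm{Im}\,\chi(\beta)|\le C\log\frac1{|\beta|},
\]
with $\chi$ holomorphic in $\Sigma$. For real $\beta$ the numbers $u_\pm(-5)$ are conjugate, so $\chi$ is real. The gradient estimate for the harmonic function $\mathrm{Im}\,\chi$ gives $|\chi'(\beta)|\le C\beta^{-1}\log(1/\beta)$ on the real axis. Hence $\chi=O(\log^2\beta)$, and $\beta^{-1}+\chi(\beta)$ has a negative derivative for small $\beta>0$.

Since $v_*$ is single-valued, $\Delta=u_+(-5)-u_-(-5)$. Its small positive zeros are therefore the solutions $\beta_n=b_n^2$ of
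\[
\beta^{-1}+\chi(\beta)=n,\qquad n\ge n_0 .
\]
They are simple, and $n\beta_n\to1$. Lemma \ref{L:Delta} completes the proof.
\end{proof}

\section{Regularity of nearby patches}\label{S:reg}

We prove Proposition \ref{P:reg}. Consider a sequence of non-annular solutions with $b\to b_0$, $c\to0$ and $\delta:=\|h\|_{C^2}\to0$. It suffices to show that (a) or (b) holds along a subsequence, with $\sigma$ depending only on $b_0$. After a rotation, the first mode of $h_2$ is $2b\ep\cos\theta$, with $0\le\ep\le C\|h\|_{L^\infty}$. We take $q=\ep^2$.

\subsection{A dichotomy}

\begin{lemma}\label{L:weak}
For small $h\in C^1$ and $p=2,\infty$,
\[
\|a_j(c,h)-a_j(c,0)\|_{L^\infty}+\|\p_hF(c,h)-\p_hF(c,0)\|_{L^p\to L^p}\le C\|h\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
The kernel of $r\p_r\psi$ is $\frac1{4\pi}\big(1+\frac{|z|^2-|\zeta|^2}{|z-\zeta|^2}\big)$. Its absolute value has bounded mean on the circles $|\zeta|=\mathrm{const}$, as for the Poisson kernel. The set $D\triangle\A_b$ lies within $C\|h\|_{L^\infty}$ of $\p\A_b$, and the velocity of the annulus is Lipschitz. This gives the bound for $a_j$. By \eqref{E:ell}, the kernels in \eqref{E:dF} change by at most $C\|h\|_{L^\infty}+\log(1+C\|h\|_{L^\infty}^2/t^2)$, where $t=\theta'-\theta$. The integral of this bound is $O(\|h\|_{L^\infty})$.
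\end{proof}

We record two linear estimates. Let $w$ have mean zero, and suppose that $w_2$ has no modes $\pm1$. Then, for $p=2,\infty$ and $\nu\in\R$,
\begin{equation}\label{E:inv}
|\nu|+\|\Lambda^{-1}w\|_{L^p}+\|w_2\|_{L^p}\le C\big\|\Lambda^{-1}Mw-2\nu(b^2,b)\cos\theta\big\|_{L^p}.
\end{equation}
Indeed, by \eqref{E:M} each multiplier involved is a constant plus $O(1/|k|)$, and the latter part is a convolution with an $L^2$ function. Next, the dyadic block of $w$ at frequency $2^j$ is at most $C\min(2^j\|\Lambda^{-1}w\|_{L^\infty},2^{-2j}\|w\|_{C^2})$. Summing over $j$ gives
\begin{equation}\label{E:int}
\|w\|_{L^\infty}\le C\|\Lambda^{-1}w\|_{L^\infty}^{2/3}\|w\|_{C^2}^{1/3},\qquad \|w\|_{C^1}\le C\|\Lambda^{-1}w\|_{L^\infty}^{1/3}\|w\|_{C^2}^{2/3}.
\end{equation}

\begin{lemma}\label{L:dich}
Far enough along the sequence, either {\rm(a)} holds or $\|h\|_{L^\infty}+|c|\le C\ep$.
\end{lemma}

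\begin{proof}
Put $\mathsf h=\|h\|_{L^\infty}>0$ and $w=h-h^{(1)}$. By Lemma \ref{L:weak},
\begin{equation}\label{E:first}
\Lambda^{-1}Mw=ch+O(\mathsf h^2)\quad\text{in }L^\infty .
\end{equation}
If $\|w\|_{L^\infty}<\mathsf h/2$, then $\mathsf h\le C\ep$. Since $(1,b)$ and $(b^2,b)$ are independent and $c$ is small, the first mode of \eqref{E:first} gives $|c|\ep\le C\ep^2$.

Otherwise, \eqref{E:inv}--\eqref{E:first} give $\mathsf h^3\le C\delta(|c|+\mathsf h)^2\mathsf h^2$. Therefore
\begin{equation}\label{E:c2}
0<\mathsf h\le C\delta c^2 .
\end{equation}
The symbol $c-M_k/k$ of $\p_hF(c,0)$ is bounded, and its determinant is
\[
(c-k^{-1})(c-\mu+k^{-1})+b^{2k}k^{-2}.
\]
This equals $c(c-\mu)$ for $k=1$. For each fixed $k\ge2$ it has a positive limit as $c\to0$. If $|k-1/c|\ge\frac14$, then $|c-k^{-1}|\ge\max(c^2,k^{-2})/C$, so for large $k$ the first term dominates. Hence the inverse of the symbol is $O(c^{-2})$ whenever $|k-1/c|\ge\frac14$.

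If this covers all $k\ge1$, then Lemma \ref{L:weak} and \eqref{E:c2} give $h=0$, which is excluded. So there is an integer $m$ with $|m-1/c|<\frac14$. The difference $u=\tau_{2\pi/m}h-h$ of two solutions has no modes $\pm m$. Thus $c^2\|u\|_{L^2}\le C\mathsf h\|u\|_{L^2}$, and $u=0$ by \eqref{E:c2}.
\end{proof}

From now on we assume the second alternative. In particular $\ep>0$.

\subsection{Agreement with the formal solution}

\begin{lemma}\label{L:all}
For every $N$, $\|h-h^{[N]}\|_{C^1}+|c-c^{[N]}|=O(\ep^N)$.
\end{lemma}

\begin{proof}
Let $N\ge3$, $w=h-h^{[N]}$ and $\nu=\ep(c-c^{[N]})$. By \eqref{E:res} with $\rho=2\ep$,
\begin{equation}\label{E:diff}
\int_0^1\p_hF(c,h^{[N]}+sw)w\dif s+\nu\ep^{-1}h^{[N]}=O(\ep^{N+1})\quad\text{in }C^2 .
\end{equation}
By Lemma \ref{L:weak} and \eqref{E:inv}, for $p=2,\infty$,
\begin{equation}\label{E:low}
|\nu|+\|\Lambda^{-1}w\|_{L^p}+\|w_2\|_{L^p}\le C\big(\ep\|w_1\|_{L^p}+\ep^{N+1}\big).
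\end{equation}
Take $p=\infty$ and use \eqref{E:int} with $\ep+\|w\|_{C^2}\le C\delta$. This gives $\|\Lambda^{-1}w\|_{L^\infty}\le C\delta\ep^3$, and then $\|w\|_{C^1}\le C\delta\ep$ and $c=O(\ep^2)$.

Let $\tilde h=h^{[N]}+sw$. By \eqref{E:a}, $h\mapsto a_1$ is analytic from $C^1$ to $C^0$ and commutes with translations. So
\[
\p_\theta a_1(\tilde h)=a_1'(\tilde h)[\p_\theta\tilde h]=a_1'(0)[\p_\theta\tilde h]+O(\|\tilde h\|_{C^1}\|\tilde h\|_{C^2}).
\]
By Lemma \ref{L:weak}, $a_1'(0)$ is bounded in the supremum norm. Hence, by \eqref{E:a1}, the average $\bar a$ of $a_1(\tilde h)$ over $s$ satisfies
\[
\|\bar a+2\alpha\ep\cos\theta\|_{C^1}\le C\delta\ep .
\]

Now differentiate the first component of \eqref{E:diff} in $\theta$, using \eqref{E:dF}. The second and third terms of \eqref{E:ell} contribute nothing, since $w_1$ has mean zero. The $\theta$-derivative of $\log(1+K_1)$ at fixed $\theta'$ is $O(\|\tilde h\|_{C^1}\|\tilde h\|_{C^2})=O(\delta\ep)$. The kernel acting on $w_2$ is bounded in $C^2$. Therefore
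\[
\p_\theta(\bar aw_1)-\p_\theta\Lambda^{-1}w_1=O_{L^2}\big(\delta\ep\|w_1\|_{L^2}\big)+O_{H^1}\big(\|w_2\|_{L^2}+|\nu|+\ep^{N+1}\big).
\]
Multiply by $w_1\sin\theta$ and integrate. The first term gives
\[
\frac12\int(\bar a'\sin\theta-\bar a\cos\theta)w_1^2\dif\theta=(\alpha+O(\delta))\,\ep\|w_1\|_{L^2}^2 .
\]
The second gives zero. Indeed, if $u$ is the positive-frequency part of $w_1$, then $w_1\p_\theta\Lambda^{-1}w_1=i(u^2-\bar u^2)$, which has no modes $\pm1$. The $H^1$ error is paired with $\|\Lambda^{-1}w_1\|_{L^2}$. By \eqref{E:low} with $p=2$, we obtain
\[
\ep\|w_1\|_{L^2}^2\le C\big(\ep\|w_1\|_{L^2}+\ep^{N+1}\big)^2 .
\]
Hence $\|w\|_{L^2}=O(\ep^N)$ and $\nu=O(\ep^{N+1})$. To get the bound in $C^1$, apply this with a larger $N$ and interpolate with the bound in $C^2$.
\end{proof}

\subsection{Analyticity at the stagnation points}
Analyticity of the boundary is known where $\nabla\Psi\ne0$ \cite{HMW}. We need it at the stagnation points as well, and uniformly in $\ep$. We obtain the Schwarz function of $\Gamma_1$ as an unstable manifold.

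\begin{lemma}\label{L:strip}
There is $\sigma>0$, depending only on $b_0$, such that $h$ extends holomorphically to $|\mathrm{Im}\,\theta|\le4\sigma$ with a bound independent of $\ep$.
\end{lemma}

\begin{proof}
\emph{Step 1: the complexified motion.} In the notation of Section \ref{S:limit}, put $g=g_1-g_2$ and $f=f_1+g_2$. Thus $\cC=g$ outside $\Gamma_1$ and $\cC=\bar z-f$ in $D$. Particles move by $\dot z=2i\p_{\bar z}\Psi$. So the curve $\widehat\Gamma=\{(z,\bar z):z\in\Gamma_1\}$ is invariant under the vector field
\[
V:\qquad \dot z=\tfrac i2\big((1-2\Omega)z-f^*(s)\big),\qquad \dot s=-\tfrac i2\big(g(z)-2\Omega s\big).
\]
This field is holomorphic where $z$ is outside $\Gamma_1$ and $\bar s\in D$.

Let $f^N,g^N,V^N$ be the same objects for $(c^{[N]},h^{[N]})$. Let $S^N=f^N+g^N$ be the Schwarz function of its outer boundary, which equals $\bar z$ there. By Section \ref{S:limit}, $f^N,g^N,S^N$ are holomorphic in a fixed thin annulus around the unit circle. They are analytic in $\ep$, and $S^N=1/z+O(\ep)$. By \eqref{E:form} and \eqref{E:res}, $V^N$ is tangent to the graph of $S^N$ up to $O(\ep^{N+1})$. We add a function of $z$ of this size to its second component, so that it becomes exactly tangent.

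By the Plemelj--Privalov theorem, $f$ and $g$ are bounded in $C^{1,1/2}$ up to $\Gamma_1$. By Lemma \ref{L:all}, $f-f^N$ and $g-g^N$ are uniformly $O(\ep^{N/2})$ on their respective sides. By interpolation they are $O(\eta)$ in $C^1$, where $\eta=\ep^{N/6}$. We extend these differences across $\Gamma_1$ as $C^1$ functions with the same bound. Then $V$ is a real $C^1$ vector field on a fixed neighbourhood of $\widehat\Gamma$ in $\C^2$, and
\[
\|V-V^N\|_{C^1}=O(\eta).
\]
Below, the exponents in $\ep^{-C}$ do not depend on $N$. We fix $N$ so large that $\eta\ep^{-C}\to0$ each time.

\emph{Step 2: the model dynamics.} Use the coordinates $z$ and $y=s-S^N(z)$. The complex divergence of $V^N$ is $\frac i2$, so $V^N$ takes the form
\[
\dot z=Q(z)+O(y),\qquad \dot y=\big(\tfrac i2-Q'(z)\big)y+O(y^2).
\]
By \eqref{E:a1}, $Q(z)=-\frac i2\alpha\ep(z^2+1)+O(\ep^2)$. In the variable $\zeta=\frac{z-i}{z+i}$, the motion on $y=0$ is $\dot\zeta=\alpha\ep\zeta+O(\ep^2)$, and the upper unit semicircle is the segment $[-i,i]$.

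Fix two thin rectangles $\mathcal R\Subset\mathcal R'$ in the $\zeta$-plane, centred at $0$ and containing $[-2i,2i]$. They are invariant under the backward flow of $Q$. In time $T=5(\alpha\ep)^{-1}\log(1/\ep)$, this flow brings $\mathcal R'$ within $O(\ep^{5/2})$ of the zero of $Q$ near $i$. Along such orbits the variational equation of $V^N$ is triangular. Its entries are bounded, and the diagonal ones have real parts $O(\ep)$. So its fundamental matrices and their inverses are $O(\ep^{-C})$ over times at most $T$.

\emph{Step 3: the unstable manifold.} The equilibrium of $V^N$ over this zero has the eigenvalues $\alpha\ep+O(\ep^2)$ and $\frac i2-\alpha\ep+O(\ep^2)$. Magnify space by $\ep^{-2}$ around it, and rescale time by $\ep$. The linear part then has an exponential dichotomy with constants independent of $\ep$. On bounded sets, the nonlinear part is $O(\ep)$ in $C^1$, and $V-V^N$ is $O(\eta\ep^{-3})$ in $C^1$. By the unstable manifold theorem \cite[Chapter IX]{Har}, $V$ has a unique nearby equilibrium. In the original variables, its local unstable manifold is a $C^1$ graph over a disc of radius $\ep^2$, at $C^1$ distance $O(\eta\ep^{-C})$ from $y=0$.

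Take a point of $\mathcal R'$ and flow it backward by $Q$ for time $T$. Lift it to this local manifold, and flow it forward by $V$ for time $T$. By Step 2 and variation of constants, the resulting map is $O(\eta\ep^{-C})$-close in $C^1$ to $z\mapsto(z,S^N(z))$. So the unstable manifold of $V$ contains a backward invariant $C^1$ graph $s=S(z)$ over $\mathcal R$, and $S\to1/z$ in $C^1$.

The part of $\widehat\Gamma$ over $\mathcal R$ lies in this graph. Indeed, $\widehat\Gamma$ is invariant and stays within $O(\eta)$ of $y=0$. Its backward orbits therefore follow those of $Q$ up to $O(\eta\ep^{-C})$. They stay within $o(\ep^2)$ of the equilibrium after time $T$, and so they lie in the local unstable manifold from then on.

\emph{Step 4: holomorphy.} The map $z\mapsto\overline{S(z)}$ fixes $\Gamma_1$ pointwise and is $C^1$-close to the inversion in the unit circle. So it sends the outer side of $\Gamma_1$ into $D$. A backward orbit in the graph that starts on the outer side cannot cross the invariant curve $\widehat\Gamma$. It thus stays where $V$ is holomorphic, and the variational equation along it is complex-linear. The tangent plane of the unstable manifold consists of the vectors that decay under the backward variational flow. Hence it is a complex line, and $S$ is holomorphic on the outer side.

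The same argument with time reversed applies near the lower semicircle. The two functions agree on the overlap, since both equal $\bar z$ on $\Gamma_1$. So $S$ is holomorphic in an outer collar of $\Gamma_1$ of fixed width. We extend $\overline S$ to the inner side as its own inverse. By Morera's theorem, $S$ is then holomorphic in a fixed annulus around the unit circle, where it tends to $1/z$. The radius $R_1(\theta)$ solves $S(R_1e^{i\theta})=R_1e^{-i\theta}$. By the implicit function theorem it extends boundedly to a fixed strip.

\emph{Step 5: the inner boundary.} For $\Gamma_2$ we use the field
\[
V:\qquad\dot z=\tfrac i2\big((f_2-f_1)^*(s)-2\Omega z\big),\qquad \dot s=-\tfrac i2\big((1-2\Omega)s-f(z)\big),
\]
extended as in Step 1. It is tangent to the lift of $\Gamma_2$. It is holomorphic where $z\in D$ and $\bar s\in D_2$. As $\ep\to0$, the field $iV$ converges in $C^1$ to a field that equals $\frac\mu2(z,-s)$ on the curve $s=\beta/z$.

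Flow the lift of $\Gamma_2$ by $iV$ for a fixed short time. Then $z$ enters $D$ and $\bar s$ enters $D_2$. The flow sweeps out a graph over a collar of fixed width, $C^1$-close to $s=\beta/z$. Its initial tangent planes are spanned by $V$ and $iV$, and they are transported by a complex-linear equation. So the graph is holomorphic, and we conclude as in Step 4.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:reg}]
By Lemmas \ref{L:all} and \ref{L:strip}, the $k$-th Fourier coefficient of $h-h^{[10]}$ is at most
\[
C\min\big(\ep^{10},e^{-4\sigma|k|}\big)\le C\ep^5e^{-2\sigma|k|}.
\]
For $\rho=e^\sigma\ep$ this gives $\|h-h^{[10]}\|_2=O(\ep^5)$. Consequently $\rho|c-c^{[4]}|+\|h-h^{[4]}\|_2=O(\ep^5)$, which is less than $\rho^3$. This is (b).
\end{proof}

\end{document}
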